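\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ha}{\mathcal H}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Long-Range Ising Models with Decaying Fields:\\[2mm] The Phase Diagram up to the Critical Temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Ising ferromagnet on $\Z^d$, $d\ge2$, with couplings $J|x-y|^{-\alpha}$, $\alpha>d$, and field $h^*|x|^{-\delta}$, $h^*>0$. For $\delta<\min\{\alpha-d,1\}$ we prove uniqueness of the Gibbs measure at every temperature, which settles a conjecture of Affonso, Bissacot, Endo and Handa. For $\delta>\min\{\alpha-d,1\}$ we prove that the phase transition, previously known at low temperature, occurs at every temperature below the critical temperature of the zero-field model. On the critical line with $\alpha\ne d+1$, each such temperature has a positive and finite amplitude $h_c$ separating phase transition from uniqueness. For $\alpha<d+1$ this amplitude is exactly $J$ times the spontaneous magnetization times the best constant in a fractional Hardy inequality. At $\alpha=d+1$, $\delta=1$, the transition survives for every $h^*$. The results also hold for $d=1$ and $1<\alpha<2$.
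\end{abstract}

\section{Introduction}

A magnetic field that vanishes at infinity does not change the pressure of the Ising model, but it can change the number of Gibbs measures. We study this effect for the formal Hamiltonian
\begin{equation}\label{ham}
H=-\sum_{\{x,y\}\subset\Z^d}J_{xy}\sigma_x\sigma_y-\sum_{x\in\Z^d}h_x\sigma_x,\qquad J_{xy}=\frac{J}{|x-y|^{\alpha}},
\end{equation}
where $J>0$, $\alpha>d$ and $|\cdot|$ is the $\ell^1$ norm. The main example is $h_x=h^*|x|^{-\delta}$, with $h_0=h^*>0$.

Decaying fields were first considered for nearest-neighbor interactions, by Bissacot and Cioletti \cite{BC}. For that model, Bissacot, Cassandro, Cioletti and Presutti \cite{BCCP} proved that at low temperature there is a phase transition if $\delta>1$ and uniqueness if $\delta<1$. Cioletti and Vila \cite{CV} extended the uniqueness to all temperatures.

For the model \eqref{ham} with $d\ge2$, Affonso, Bissacot, Endo and Handa \cite{ABEH} constructed multiscale contours and proved a phase transition at sufficiently low temperature when $\delta>\min\{\alpha-d,1\}$, and also when equality holds and $h^*$ is small. They conjectured that this region of exponents is sharp. Low-temperature phase transitions in decaying fields have also been proved in one dimension \cite{BEEKR,ABCW} and for $q$-state models \cite{ABFW}. These arguments are perturbative. To our knowledge, both the conjecture and the behavior at intermediate temperatures have remained open.

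In this paper we answer both questions, and we also treat the critical line. Let $m_*=m_*(\beta)$ be the spontaneous magnetization of the \emph{zero-field} model and $\beta_c=\inf\{\beta:m_*(\beta)>0\}$. To see what to expect when $\alpha<d+1$, place a droplet $RA$ of the plus phase inside the minus phase, where $A\subset\R^d$ and $R$ is large. The free energy should change by
\begin{equation}\label{heur}
2Jm_*^2R^{2d-\alpha}\int_A\int_{A^c}\frac{dx\,dy}{|x-y|^{\alpha}}-2h^*m_*R^{d-\delta}\int_A\frac{dx}{|x|^{\delta}} .
\end{equation}
The two terms have the same order when $\delta=\alpha-d$. In that case \eqref{heur} is nonnegative for all $A$ exactly when $h^*\le J\Ha m_*$, where $\Ha$ is the Hardy constant defined in \eqref{hardy}. We prove that this is the true threshold.

The main result is Theorem \ref{main}, which applies to general nonnegative fields. For $h_x=h^*|x|^{-\delta}$ and \emph{every} $\beta>\beta_c$, it gives the following diagram, in which $0<h_c(\beta)<\infty$.

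\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Exponents & Gibbs measures\\ \hline
$\delta<\min\{\alpha-d,1\}$ & uniqueness for all $h^*>0$ (also when $\beta\le\beta_c$)\\
$\delta>\min\{\alpha-d,1\}$ & phase transition for all $h^*$\\
$\delta=1$, $\alpha=d+1$ & phase transition for all $h^*$\\
$\delta=1$, $\alpha>d+1$ & phase transition if $h^*<h_c(\beta)$, uniqueness if $h^*>h_c(\beta)$\\
$\delta=\alpha-d<1$ & as in the previous line, with $h_c(\beta)=J\Ha\, m_*(\beta)$
\end{tabular}
\end{center}

When $m_*(\beta)=0$ there is uniqueness for every nonnegative field. For the Dyson model ($d=1$, $1<\alpha<2$), the critical amplitude is $h_c(\beta)=2^{2-\alpha}Jm_*(\beta)/(\alpha-1)$.

Contours are not available near $\beta_c$. We estimate the cost of droplets by differentiating in the temperature and applying an inequality of Lebowitz \cite{L77}. This idea comes from the work of Lebowitz and Pfister \cite{LP} on surface tension. For short-range models it is an ingredient of the surface-order large deviation bounds valid up to $\beta_c$, which are obtained through random-cluster coarse graining \cite{Pi,Bo,GKPPS}. Here it is applied directly to Laplace transforms of block spins. Boundary conditions are removed by a long-range version of the minimal section argument (see \cite{BIV}). The estimate is then passed from large to small scales, as in the density estimates for minimal surfaces (see \cite{CRS} for the nonlocal case). Uniqueness follows from a zero--one law based on Raoufi's classification of translation invariant states \cite{Ra}.

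Section 2 contains the definitions and the correlation inequalities. Section 3 estimates the probability of droplets. In Section 4 we state the main theorem and prove the phase transition, and in Section 5 we prove uniqueness.

\section{Definitions and notations}

\subsection{The model}

Put $s=\alpha-d$ and $\kappa=\min\{s,1\}$. We assume throughout that $d\ge2$ and $s>0$, or that $d=1$ and $0<s<1$. In both cases $\kappa<d$. We write $\|\cdot\|$ for the $\ell^\infty$ norm, $J_{xx}=0$, $J(A,B)=\sum_{x\in A,y\in B}J_{xy}$ and $F_A=J(A,A^c)$.

For $V\Subset\Z^d$ and $f\in\R^V$, let $P_{V,f}$ be the probability measure on $\{-1,1\}^V$ proportional to
\[
\exp\Big(\beta\sum_{\{x,y\}\subset V}J_{xy}\sigma_x\sigma_y+\beta\sum_{x\in V}f_x\sigma_x\Big).
\]
A measure and its expectation are denoted by the same symbol. Clearly
\begin{equation}\label{dens}
P_{V,f}\le e^{2\beta\|f-f'\|_1}P_{V,f'} .
\end{equation}
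The finite volume Gibbs measure with field $h$ and boundary condition $\omega$ is $\mu^\omega_{V,h}=P_{V,f}$, where $f_x=h_x+\sum_{y\notin V}J_{xy}\omega_y$. A \emph{Gibbs measure} for $h$ is a probability measure on $\{-1,1\}^{\Z^d}$ with these conditional distributions. There is \emph{uniqueness} if it is unique, and a \emph{phase transition} otherwise.

We use the FKG and GKS inequalities and the following standard facts (see \cite{Ge,FV}). The limits $\mu_h^\pm$ of $\mu^\pm_{V,h}$ exist, are stochastically increasing in $h$, and are the largest and the smallest Gibbs measures. There is uniqueness if and only if
\[
D_x(h):=\mu_h^+(\sigma_x)-\mu_h^-(\sigma_x)
\]
vanishes for all $x$. If $g$ has finite support, then $\mu^\pm_{h+g}$ has density proportional to $e^{\beta\sum g_x\sigma_x}$ with respect to $\mu_h^\pm$. Hence changing finitely many $h_x$ does not affect uniqueness. If fields converge pointwise, weak limits of their Gibbs measures are Gibbs measures for the limiting field. The zero-field measures $\mu^\pm$ are translation invariant and mixing, with $\mu^\pm(\sigma_0)=\pm m_*$. The magnetization $\bar m(u)=\mu_u^+(\sigma_0)$ in a constant field $u$ decreases to $m_*$ as $u\downarrow0$.

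For $R\ge1$ define
\[
\psi(R)=\begin{cases}R^{-s}&\text{if }s<1,\\ R^{-1}(1+\log R)&\text{if }s=1,\\ R^{-1}&\text{if }s>1,\end{cases}
\qquad S_R=R^d\psi(R),\qquad w_x=\psi(\max\{|x|,1\}).
\]
The field $w$ will be the critical profile. Let $\La_R=(-R,R]^d\cap\Z^d$. From now on $R,L,N,\ell$ are powers of $2$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,\alpha,J,\beta$. Summing over spheres gives
\begin{equation}\label{sums}
\sum_zJ_{0z}\min\Big\{1,\frac{|z|}R\Big\}\le C\psi(R),\qquad \psi(R)\le\frac CR\sum_{\ell\le R}\ell^{1-s},\qquad F_{\La_R}+\sum_{x\in\La_R}w_x\le CS_R .
\end{equation}
Also, $\psi$ is nonincreasing, and $\psi(\theta R)/\psi(R)\to\theta^{-\kappa}$ as $R\to\infty$ for each $\theta>0$.

For $s<1$ let $[\varphi]=\frac12\iint_{\R^d\times\R^d}|\varphi(x)-\varphi(y)|\,|x-y|^{-\alpha}dx\,dy$. We define $\Ha=\Ha(\alpha,d)$ as the largest constant such that
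\begin{equation}\label{hardy}
\Ha\int_{\R^d}\varphi(x)|x|^{-s}dx\le[\varphi]
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support. Mollification does not increase $[\varphi]$, so \eqref{hardy} extends to bounded measurable $\varphi\ge0$ with compact support. For the Euclidean norm, Frank and Seiringer \cite{FS} showed that indicators of centered balls are optimal. In particular $\Ha=2^{1-s}/s$ when $d=1$.

\subsection{Correlation inequalities}

The results of this subsection are known. We include proofs of the three lemmas, since we use them with fields of both signs.

\begin{theorem}[Raoufi {\cite[Theorem 1 and Corollary 1]{Ra}}]\label{raoufi}
For every $\beta$, each translation invariant zero-field Gibbs measure is a convex combination of $\mu^+$ and $\mu^-$. The function $m_*$ is continuous on $(\beta_c,\infty)$.
\end{theorem}

Write $\sigma_A=\prod_{x\in A}\sigma_x$. A function $\sum_Au_A\sigma_A$ of finitely many spins is \emph{ferromagnetic} if all $u_A\ge0$.

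\begin{lemma}[Lebowitz \cite{L77}]\label{leb}
Let $\av\cdot$ and $\av\cdot'$ have weights $\exp(\sum u_A\sigma_A)$ and $\exp(\sum u'_A\sigma_A)$, with $|u'_A|\le u_A$ for all $A$. Then, for all $A$ and $B$,
\[
\av{\sigma_B}-\av{\sigma_B}'\ge\big|\av{\sigma_A}\av{\sigma_A\sigma_B}'-\av{\sigma_A}'\av{\sigma_A\sigma_B}\big| .
\]
\end{lemma}

\begin{proof}
Take independent samples $\sigma,\sigma'$ of the two measures and put $\xi_x=\sigma_x\sigma'_x$. Given $\xi$, the law of $\sigma$ is ferromagnetic. By GKS, $\sigma_B(1-\xi_B)(1\pm\xi_A)$ has nonnegative mean. Expanding the product gives the claim.
\end{proof}

The next lemma is a form of the duplicate variable inequalities of Lebowitz \cite{L74}. The method of proof is that of Ellis and Monroe \cite{EM}.

\begin{lemma}\label{mono}
If $0\le h\le h'$, then $D_x(h')\le D_x(h)$ for all $x$.
\end{lemma}

\begin{proof}
Fix $V\Subset\Z^d$. Take independent $\sigma^1,\sigma^3$ with law $\mu^+_{V,h}$ and $\sigma^2,\sigma^4$ with law $\mu^-_{V,h}$. At each site put $p=(\sigma^1+\sigma^2)/2$ and $q=(\sigma^1-\sigma^2)/2$, and define $p',q'$ in the same way from $\sigma^3,\sigma^4$. Let $a=p+p'$, $b=p-p'$, $c=q+q'$ and $e=q'-q$. The joint weight is
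\[
\exp\Big(\beta\sum_{\{x,y\}\subset V}J_{xy}(a_xa_y+b_xb_y+c_xc_y+e_xe_y)+2\beta\sum_{x\in V}\big(h_xa_x+J(\{x\},V^c)c_x\big)\Big).
\]
The counting measure at one site is invariant under changing the signs of $(a,b)$, of $(c,e)$, or of $(b,e)$. So the sum of a monomial in $a,b,c,e$ vanishes unless the four exponents have the same parity. In that case it is nonnegative, because $p^2+q^2=p'^2+q'^2=1$ gives $abce=(p^2-p'^2)^2$. Expanding the exponential, we get $\av{e_xb_y}\ge0$. Therefore
\[
\frac{\partial}{\partial h_y}\big(\mu^+_{V,h}(\sigma_x)-\mu^-_{V,h}(\sigma_x)\big)=4\beta\,\mathrm{Cov}(q_x,p_y)=-2\beta\av{e_xb_y}\le0 .
\]
Integrate from $h$ to $h'$ and let $V\nearrow\Z^d$.
\end{proof}

\begin{lemma}[after Messager and Miracle-Sol\'e \cite{MMS}]\label{mms}
If $h_x$ is a nonincreasing function of $|x|$, then $\mu_h^-(\sigma_x)\le\mu^-_h(\sigma_0)$ for all $x$.
\end{lemma}

\begin{proof}
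Let $x\mapsto\bar x$ be the reflection in $\{x_i=j+\frac12\}$, where $j\ge0$ is an integer, and let $V$ be symmetric under it. For $x\in V$ with $x_i\le j$, put $p_x=(\sigma_x+\sigma_{\bar x})/2$ and $q_x=(\sigma_x-\sigma_{\bar x})/2$. Under $\mu^-_{V,h}$ and given $p$, the variables $q$ form an Ising model on $\{p=0\}$. Its couplings are $2(J_{xy}-J_{x\bar y})\ge0$ and its field is $h_x-h_{\bar x}\ge0$. By GKS, $q_x$ has nonnegative mean. Letting $V\nearrow\Z^d$ shows that $\mu_h^-(\sigma_x)$ is nonincreasing in $x_i\ge0$. It is also even in each $x_i$.
\end{proof}

\section{Droplets}

In this section $\beta>\beta_c$. Write $M_A=\sum_{x\in A}\sigma_x$ and $m_A=M_A/|A|$. At scale $R$, an \emph{$N$-cube} is a set $\frac RN(i+(0,1]^d)\cap\Z^d$ with $i\in\Z^d$. Fix $C_0$ such that $F_{\La_{2R}}+F_{\La_{8R}}+\psi(R)|\La_{8R}|\le C_0S_R$ for all $R$.

\begin{definition}
The measure $P_{V,f}$ is \emph{admissible} at scale $R$ if $V\subset\La_{8R}$ and $\|f\|_1\le C_0S_R$. It belongs to $\mathcal P_R$ if, in addition, $V\supset\La_{4R}$ and $f\ge\psi(R)$ on $V$.
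\end{definition}

The scale $R$ is always chosen last, and all estimates are uniform over the measures under consideration. An event is \emph{negligible} if its probability is at most $e^{-c'R^d}$ for large $R$, where $c'>0$ may depend on all parameters chosen before $R$. Since $S_R=o(R^d)$, a bound of this form survives multiplication by $e^{O(S_R)}$.

\subsection{Preliminary estimates}

\begin{lemma}\label{upper}
Fix $K,\eps>0$. For admissible $P_{V,f}$ and $0\le k\le Kw$, the event
\[
\Big|\sum_{x\in V}k_x\sigma_x\Big|\ge m_*\sum_{x\in V}k_x+\eps S_R
\]
is negligible, uniformly in $k$. In particular $\{|M_A|\ge m_*|A|+\eps R^d\}$ is negligible, uniformly in $A\subset V$.
\end{lemma}

\begin{proof}
By \eqref{dens} we may take $f=0$. By \eqref{sums} and $\kappa<d$, there is $\theta>0$ such that $\sum_{\La_{\theta R}}k_x\le\eps S_R/2$ for large $R$. After halving $\eps$, we may thus assume that $k$ vanishes on $\La_{\theta R}$. Then $k\le K'\psi(R)$ with $K'$ independent of $R$.

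Let $u>0$ and $\lambda=u/(K'\psi(R))$. By convexity in $\lambda$ and GKS,
\[
\log P_{V,0}\big(e^{\beta\lambda\sum k_x\sigma_x}\big)\le\beta\lambda\sum_xk_xP_{V,\lambda k}(\sigma_x)\le\beta\lambda\,\bar m(u)\sum_xk_x .
\]
Since $\sum k_x\le CKS_R$, we can fix $u$ so that $(\bar m(u)-m_*)\sum k_x\le\eps S_R/2$. Markov's inequality and spin-flip symmetry bound the probability by $2e^{-\beta\lambda\eps S_R/2}$, and $\lambda S_R=uR^d/K'$. For the last claim take $k=\psi(R)\one_A$.
\end{proof}

The following lemma plays the role of the Peierls estimate.

\begin{lemma}\label{interp}
Let $U,E,W$ be ferromagnetic. For $\tau\in[0,1]$, let $\av\cdot_\tau$ and $\av\cdot'_\tau$ have weights $e^{U+\tau E+\tau W}$ and $e^{U+\tau E-\tau W}$. Suppose that
\begin{equation}\label{cond}
\av W_\tau-\av W'_\tau\le\av E_\tau-\av E'_\tau\qquad\text{for all }\tau\in[0,1].
\end{equation}
Then the probability measure $P$ with weight $e^{U+E}$ satisfies $P(e^{-W})\le P(e^W)\,e^{-2\av W_0}$.
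\end{lemma}

\begin{proof}
Let $\Phi(\tau)$ be the logarithm of the ratio of the two partition functions. Then $\Phi(0)=0$ and $\Phi(1)=\log\big(P(e^W)/P(e^{-W})\big)$. By \eqref{cond} and GKS,
\[
\frac{d\Phi}{d\tau}=\av E_\tau-\av E'_\tau+\av W_\tau+\av W'_\tau\ge2\av W_\tau\ge2\av W_0 .\qedhere
\]
\end{proof}

Condition \eqref{cond} will be checked with a Poincar\'e inequality.

\begin{lemma}\label{chain}
Let $\Delta\ge0$ be a symmetric function on $\La_{2R}\times\La_{2R}$ with $\Delta(x_0,x_n)\le\varrho\sum_{i=1}^n\Delta(x_{i-1},x_i)$ for all finite sequences in $\La_{2R}$. If $\|z\|\le L\le R/4$, then
\[
\sum_{x\in\La_R}\Delta(x,x+z)\le\frac{C\varrho}{\psi(L)}\sum_{\{x,y\}\subset\La_{2R}}J_{xy}\Delta(x,y).
\]
\end{lemma}

\begin{proof}
Let $T(u)$ be the sum of $\Delta(x,x+u)$ over the $x$ with $x,x+u\in\La_{2R}$. Fix $\ell\le L$ and write $z=z_1+\dots+z_{L/\ell}$ with $z_i\in\Z^d$ and $\|z_i\|\le\ell$. For $2\ell\le\|u\|\le3\ell$, replace each step $z_i$ by the two steps $u$ and $z_i-u$. Started in $\La_R$, the resulting path stays in $\La_{2R}$. So the left side is at most $\varrho\sum_i(T(u)+T(z_i-u))$. Averaging over $u$ gives
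\[
\sum_{x\in\La_R}\Delta(x,x+z)\le\frac{C\varrho L}{\ell^{d+1}}\sum_{\ell\le\|u\|\le4\ell}T(u)\le C\varrho L\ell^{s-1}\sum_{\ell\le\|u\|\le4\ell}J_{0u}T(u).
\]
Multiply by $\ell^{1-s}/L$, sum over the powers of two $\ell\le L$, and use \eqref{sums}.
\end{proof}

\subsection{Block magnetizations}

We show that most small macroscopic cubes have magnetization close to $\pm m_*$, whatever the boundary condition.

\begin{proposition}\label{two}
Let $\eps,K>0$. For every large enough $N$, all large $R$, and every admissible $P=P_{V,f}$ with $V\supset\La_{2R}$,
\[
P\Big((2N)^{-d}\sum_Q\big||m_Q|-m_*\big|>\eps\Big)\le e^{-KS_R},
\]
where the sum is over the $(2N)^d$ $N$-cubes in $\La_R$.
\end{proposition}

\begin{proof}
Condition on the spins in $V\setminus\La_{2R}$ and use \eqref{dens}. Since $K$ is arbitrary, it suffices to treat $P=\mu^+_{\La_{2R},0}$. Write its weight as $e^{\beta\mathcal E}$, with $\mathcal E$ ferromagnetic. We may assume $\eps<1$, and we put $\gamma=\eps m_*/9$. By Theorem \ref{raoufi} there is $\beta_0\in(\beta_c,\beta)$ such that $m_0=m_*(\beta_0)$ satisfies $m_0^2\ge m_*^2-\gamma$. We apply Lemma \ref{interp} with
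\[
U=\beta_0\mathcal E,\qquad E=(\beta-\beta_0)\mathcal E,\qquad W=\lambda S_RY,\qquad Y=(2N)^{-d}\sum_Qm_Q^2,\qquad\lambda=\frac{K+1}\gamma .
\]

Fix $\tau$ and omit it from the notation. Let $\Delta(x,y)=\av{\sigma_x\sigma_y}-\av{\sigma_x\sigma_y}'$ and $r_x(y)=\av{\sigma_x\sigma_y}'/\av{\sigma_x\sigma_y}$. By GKS, $\av{\sigma_x\sigma_y}\ge m_0^2$. Lemma \ref{leb} then gives
\[
|r_x(y)-r_x(y')|\le m_0^{-4}\Delta(y,y'),\qquad0\le\Delta(x,y)\le1-r_x(y)=r_x(x)-r_x(y).
\]
So Lemma \ref{chain} applies with $\varrho=m_0^{-4}$ and $L=R/N$, and yields
\[
\av W-\av W'\le\frac{\lambda S_R}{|\La_R|L^d}\sum_{\|z\|\le L}\sum_{x\in\La_R}\Delta(x,x+z)\le\frac{C\lambda}{m_0^4}\,\frac{\psi(R)}{\psi(R/N)}\sum_{\{x,y\}\subset\La_{2R}}J_{xy}\Delta(x,y).
\]
Lemma \ref{leb} also gives $\av E-\av E'\ge(\beta-\beta_0)\sum J_{xy}\Delta(x,y)$, as the boundary terms are nonnegative. Since $\psi(R)/\psi(R/N)\to N^{-\kappa}$, condition \eqref{cond} holds when $N$ and then $R$ are large.

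By Lemma \ref{upper}, outside a negligible event $|m_Q|\le m_*+\gamma$ for all $Q$. Hence $P(e^W)\le2e^{\lambda(m_*^2+3\gamma)S_R}$. Also $\av W_0\ge\lambda(m_*^2-\gamma)S_R$. Lemma \ref{interp} and Markov's inequality give
\[
P(Y\le m_*^2-6\gamma)\le2e^{-\lambda\gamma S_R}=2e^{-(K+1)S_R}.
\]
Suppose that $Y>m_*^2-6\gamma$ and all $|m_Q|\le m_*+\gamma$. Then the average of $|m_Q|$ is at least $Y/(m_*+\gamma)\ge m_*-7\gamma/m_*$. So the average of $||m_Q|-m_*|$ is at most $7\gamma/m_*+2\gamma\le\eps$.
\end{proof}

\begin{corollary}\label{weak}
For every $\beta>\beta_c$ and $\theta>0$, we have $\liminf_{R\to\infty}P_{\La_{\theta R},\psi(R)}(\sigma_0)\ge m_*(\beta)$.
\end{corollary}

\begin{proof}
By GKS we may assume that $\theta$ is a power of $1/2$. Let $R'=\theta R/4$, $P=P_{\La_{2R'},0}$ and $\eps>0$. By Proposition \ref{two}, for some fixed $N$ and all large $R$ there is a cube $Q\subset\La_{R'}$ of side $R'/N$ with $P(|m_Q|)\ge m_*-2\eps$. Add the field $\psi(R)$ on $Q$ only, and put $a=\beta\psi(R)|Q|$, which tends to infinity. By spin-flip symmetry, the new mean of $m_Q$ is
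\[
\frac{P(|m_Q|\sinh(a|m_Q|))}{P(\cosh(a|m_Q|))}\ge P\big(|m_Q|\tanh(a|m_Q|)\big)\ge P(|m_Q|)-\frac1a .
\]
The first inequality holds because increasing functions of $|m_Q|$ are positively correlated. So some $x\in Q$ has magnetization at least $m_*-3\eps$. Since $\La_{2R'}-x\subset\La_{\theta R}$, the claim follows from GKS.
\end{proof}

\subsection{Free energy bounds}

The next proposition says that the cost of a small density $\eta$ of the minus phase is much larger than $\eta S_R$.

\begin{proposition}\label{super}
For every $K>0$ there is $\eta_0>0$ such that, for $0<\eta\le\eta_0$, all large $R$ and all $P\in\mathcal P_R$,
\[
P(m_{\La_R}<m_*-\eta)\le e^{-K\eta S_R}.
\]
\end{proposition}

\begin{proof}
Let $\lambda=8K/m_*$. We first show that, for small $\eta$ and large $R$,
\begin{equation}\label{setA}
P(M_A\le0)\le2e^{-2K\eta S_R}\qquad\text{whenever }A\subset\La_R\text{ and }\frac\eta4\le\frac{|A|}{|\La_R|}\le\frac\eta2 .
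\end{equation}
Write the weight of $P$ as $e^{\beta\mathcal E}$, and fix $\beta_0\in(\beta_c,\beta)$ with $m_*(\beta_0)>\frac78m_*$. We use Lemma \ref{interp} with $U=\beta_0\mathcal E$, $E=(\beta-\beta_0)\mathcal E$ and $W=\lambda\psi(R)M_A$. By Corollary \ref{weak} at $\beta_0$ and GKS, $\av{\sigma_x}_\tau\ge\frac78m_*$ for all $x\in\La_{2R}$ and all $\tau$.

Fix $\tau$ and put $v_x=1-\av{\sigma_x}'/\av{\sigma_x}$. Lemma \ref{leb} shows that $v_x\ge0$ and that
\[
\av{\sigma_x\sigma_y}-\av{\sigma_x\sigma_y}'\ge\av{\sigma_x}\av{\sigma_y}|v_x-v_y|.
\]
Every term of $E$ contributes a nonnegative amount to $\av E-\av E'$, and the field is at least $\psi(R)$. Therefore
\[
\av E-\av E'\ge c(\Sigma_1+\Sigma_2),\qquad\Sigma_1=\psi(R)\sum_{x\in\La_{2R}}v_x,\qquad\Sigma_2=\sum_{\{x,y\}\subset\La_{2R}}J_{xy}|v_x-v_y| .
\]
Let $N_1\geq4$ be a power of two. Sum the inequality $v_x\le v_{x+z}+|v_x-v_{x+z}|$ over $x\in A$ and average over $z\in\La_{R/N_1}$. By Lemma \ref{chain},
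\[
\av W-\av W'\le\lambda\psi(R)\sum_{x\in A}v_x\le\lambda\eta N_1^d\,\Sigma_1+C\lambda\frac{\psi(R)}{\psi(R/N_1)}\,\Sigma_2 .
\]
Choose $N_1$ large and then $\eta_0$ small. Then \eqref{cond} holds for $\eta\le\eta_0$ and large $R$. By Lemma \ref{upper}, $P(e^W)\le2\exp(\frac54m_*\lambda\psi(R)|A|)$. So Lemma \ref{interp} gives
\[
P(M_A\le0)\le P(e^{-W})\le2\exp\big(-\tfrac12m_*\lambda\psi(R)|A|\big).
\]
This proves \eqref{setA}, since $|A|\ge\eta R^d/2$.

Now use Proposition \ref{two} with $\eps=\eta/2$ and $N$ so large that also $(2N)^{-d}\le\eta/4$. Outside an event of probability at most $e^{-2K\eta S_R}$, we have $m_{\La_R}\ge m_*(1-2p)-\eta/2$, where $p$ is the fraction of $N$-cubes in $\La_R$ with $m_Q<0$. If also $m_{\La_R}<m_*-\eta$, then $p>\eta/4$. In that case some union $A$ of $N$-cubes has the size required in \eqref{setA} and $M_A\le0$. There are at most $2^{(2N)^d}$ such unions, a number independent of $R$. A union bound finishes the proof.
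\end{proof}

The effect of the field $-tw$ is measured by
\[
X=\sum_{x\in\La_{4R}}w_x(m_*-\sigma_x).
\]
The last estimate is a rigorous form of \eqref{heur}. It is needed only for the exact value of $h_c$.

\begin{proposition}\label{sharp}
Let $s<1$ and $t_\Ha=J\Ha m_*$. For every $\eta\in(0,1)$, all large $R$ and all $P\in\mathcal P_R$,
\[
P\big(e^{\beta t_\Ha X}\,\one\{m_{\La_{4R}}\ge m_*-2^{d+1}\eta\}\big)\le e^{C\eta S_R},
\]
with $C$ independent of $\eta$.
\end{proposition}

\begin{proof}
We start in the continuum. Let $B=(-4,4]^d$ and let $u:B\to[0,1]$ be measurable. Let $\chi:\R^d\to[0,1]$ be Lipschitz, equal to $1$ on $[-2,2]^d$ and to $0$ outside $[-3,3]^d$. Since $s<1$,
\[
[\chi u]\le\frac12\iint_{B\times B}\frac{|u(x)-u(y)|}{|x-y|^\alpha}+C\int_Bu .
\]
Also $|a-b|\le a(1-b)+b(1-a)$ for $a,b\in[0,1]$. So \eqref{hardy}, applied to $\chi u$, gives
\begin{equation}\label{lochardy}
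\Ha\int_Bu(x)|x|^{-s}-\iint_{B\times B}\frac{u(x)(1-u(y))}{|x-y|^\alpha}-C_1\int_Bu\le0
\end{equation}
for some $C_1=C_1(\alpha,d)$.

Partition $B$ into cubes of side $1/N$. Let $\mathcal K_N(x,y)=0$ if $x,y$ lie in the same cube. Otherwise let $\mathcal K_N(x,y)$ be the infimum of $|x'-y'|^{-\alpha}$ over $x'$ in the cube of $x$ and $y'$ in the cube of $y$. Let $\Gamma_N(u)$ be the left side of \eqref{lochardy} with $\mathcal K_N$ in place of $|x-y|^{-\alpha}$. The functionals $\Gamma_N$ are continuous on the weak* compact set $\{0\le u\le1\}\subset L^\infty(B)$, and they decrease to the left side of \eqref{lochardy}. The compact sets $\{\Gamma_N\ge\eta\}$ are thus nested and have empty intersection. We may therefore fix $N$ such that $\Gamma_N<\eta$ everywhere. We also take $N$ so large that $|x|^{-s}$ is within $\eta$, in $L^1(B)$, of the function given by its averages over the cubes.

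We return to the lattice. For $x,y\in\La_{4R}$ put $\tilde J_{xy}=JR^{-\alpha}\mathcal K_N(x/R,y/R)\le J_{xy}$, and let
\[
I=\sum_{\{x,y\}\subset\La_{4R}}\tilde J_{xy}(m_*^2-\sigma_x\sigma_y).
\]
Let $\tilde P$ be obtained from $P$ by subtracting $\tilde J$ from the couplings, so that $P(\,\cdot\,)=\tilde P(\,\cdot\,e^{-\beta I})/\tilde P(e^{-\beta I})$. The measure $\tilde P$ is ferromagnetic, and its couplings inside each $N$-cube are unchanged. Apply Corollary \ref{weak} and GKS at the sites farther than $\theta R$ from the boundary of their cube, and then let $\theta\downarrow0$. This gives $\tilde P(m_Q)\ge m_*-o(1)$ for all $N$-cubes $Q\subset\La_{4R}$. By GKS, $\tilde P(m_Qm_{Q'})\ge m_*^2-o(1)$. Hence $\tilde P(I)\le o(S_R)$, and Jensen's inequality gives
\begin{equation}\label{denom}
\tilde P(e^{-\beta I})\ge e^{-\eta S_R}\qquad\text{for large }R.
\end{equation}

Let $\mathcal G$ be the event that $|m_Q|\le m_*+\eps$ for all $N$-cubes in $\La_{4R}$. Its complement is $P$-negligible and $|X|\le CS_R$, so we may restrict the expectation to $\mathcal G$. On $\mathcal G$ there is $u:B\to[0,1]$, with a constant value $u_Q$ on each rescaled cube, such that $|m_Q-m_*(1-2u_Q)|\le\eps$. Take $\eps$ small in terms of $N$ and $\eta$. Then, for large $R$,
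\[
\frac X{S_R}=2m_*\int_Bu(x)|x|^{-s}+O(\eta),\qquad\frac I{S_R}=2Jm_*^2\iint_{B\times B}\mathcal K_N(x,y)\,u(x)(1-u(y))+O(\eta).
\]
If also $m_{\La_{4R}}\ge m_*-2^{d+1}\eta$, then $\int_Bu\le C\eta$, and so
\[
t_\Ha X-I\le2Jm_*^2\Big(\Gamma_N(u)+C_1\int_Bu\Big)S_R+C\eta S_R\le C'\eta S_R .
\]
Together with \eqref{denom}, this proves the proposition.
\end{proof}

\section{Phase Transition}

We can now state the main result. The table in the Introduction follows from it by comparing $|x|^{-\delta}$ with $w_x$.

\begin{theorem}\label{main}
Let $d\ge2$ and $\alpha>d$, or $d=1$ and $1<\alpha<2$. For every $\beta>0$ there is $h_c(\beta)\in[0,\infty)$ such that the model \eqref{ham} with a field $h\ge0$ has
\begin{itemize}
\item a phase transition if $\limsup_{|x|\to\infty}h_x/w_x<h_c(\beta)$;
\item a unique Gibbs measure if $\liminf_{|x|\to\infty}h_x/w_x>h_c(\beta)$.
\end{itemize}
If $m_*(\beta)=0$, there is uniqueness for every $h\ge0$. If $\beta>\beta_c$, then $h_c(\beta)>0$. If $\beta>\beta_c$ and $\alpha<d+1$, then
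\[
h_c(\beta)=J\,\Ha(\alpha,d)\,m_*(\beta).
\]
\end{theorem}

Define $h_c(\beta)$ as the supremum of the $t\ge0$ for which the field $tw$ has a phase transition, with $\sup\emptyset=0$. The two items follow from Lemma \ref{mono}, because finitely many values of the field do not matter. If $m_*=0$, the same lemma gives $D_x(h)\le D_x(0)=0$. It remains to bound $h_c$. The lower bounds are Proposition \ref{lower} and the upper bounds are Proposition \ref{upperhc}.

In the rest of this section $\beta>\beta_c$. By spin-flip symmetry we may reverse the field and show that the plus phase survives. Given $\eta\in(0,1)$ and $t\ge0$, let
\[
G_R=\{m_{\La_R}\ge m_*-\eta\},\qquad Y_t=e^{\beta tX}\,\one_{G_R^c}\,\one\{m_{\La_{4R}}\ge m_*-2^{d+1}\eta\}.
\]
The next proposition shows that, on $G_{8R}$, an arbitrary boundary condition can be removed at a cost linear in $\eta$.

\begin{proposition}\label{cut}
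For every $T>0$ there is $C_*$ with the following property. For every $\eta\in(0,1)$ there is $c'>0$ such that, for large $R$, all $t\in[0,T]$, all $0\le h\le tw$ and all $\omega$,
\[
\mu^\omega_{\La_{8R},-h}(G_{8R}\setminus G_R)\le e^{C_*\eta S_R}\sup_{P'\in\mathcal P_R}P'(Y_t)+e^{-c'R^d}.
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $T$, but not on $\eta$. Let $\La=\La_{8R}$ and $b_x^\pm=\sum_{y\notin\La}J_{xy}\one\{\omega_y=\pm1\}$. The total field in $\La$ is $b^+-b^--h=f-g-k$, where
\[
f=b^++\psi(R),\qquad g=b^-\one_{\La\setminus\La_{5R}},\qquad k=h+\psi(R)+b^-\one_{\La_{5R}} .
\]
We remove first $k$ and then $g$.

The measure $P=P_{\La,f-g}$ is admissible. With $X_k=\sum_{x\in\La}k_x(m_*-\sigma_x)$, we have
\[
\mu^\omega_{\La,-h}(\,\cdot\,)=P(\,\cdot\,e^{\beta X_k})/P(e^{\beta X_k}).
\]
By \eqref{sums}, $0\le k\le k':=tw\one_{\La_{4R}}+C\psi(R)\le C'w$ on $\La$. By Lemma \ref{upper}, outside a $P$-negligible event,
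\[
X_k\ge-\eta S_R,\qquad X_{k'-k}\ge-\eta S_R,\qquad\sum_{x\in\La\setminus\La_{4R}}(m_*-\sigma_x)\ge-\eta|\La| .
\]
The first inequality shows that $P(e^{\beta X_k})\ge\frac12e^{-\beta\eta S_R}$. On $G_{8R}$, the second gives $X_k\le tX+C\eta S_R$, and the third gives $m_{\La_{4R}}\ge m_*-2^{d+1}\eta$. Since $|X_k|\le CS_R$ everywhere, we obtain
\begin{equation}\label{step1}
\mu^\omega_{\La,-h}(G_{8R}\setminus G_R)\le e^{C\eta S_R}P(Y_t\one_{G_{8R}})+e^{-c'R^d}.
\end{equation}

To remove $g$, add a vertex $\mathfrak g$ with spin $-1$ and couplings $J_{x\mathfrak g}=g_x$. We use the Edwards--Sokal coupling \cite{ES}. Given $\sigma$, each pair $\{x,y\}\subset\La\cup\{\mathfrak g\}$ with equal spins is declared open with probability $p_{xy}=1-e^{-2\beta J_{xy}}$, independently. All other pairs are closed. The joint weight is proportional to
\begin{equation}\label{es}
e^{\beta\sum f_x\sigma_x}\prod_{\{x,y\}\text{ open}}p_{xy}\one\{\sigma_x=\sigma_y\}\prod_{\{x,y\}\text{ closed}}(1-p_{xy}).
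\end{equation}
Let $A\subset\La$ be the set of sites joined to $\mathfrak g$ by an open path. By \eqref{es}, given $A$, the spins in $\La\setminus A$ have the admissible law $P_{\La\setminus A,f}$. So $M_{\La\setminus A}\le(m_*+\eta)|\La|$ outside a negligible event. Since $M_\La=M_{\La\setminus A}-|A|$, on $G_{8R}$ we then have $|A|\le2\eta|\La|$.

For each integer $r\in[4R,5R]$, let $A_r\subset A\setminus\La_r$ be the set of sites joined to $\mathfrak g$ by an open path that avoids $\La_r$. For given $x,y$, at most $|x-y|$ values of $r$ satisfy $x\in\La_r$ and $y\notin\La_r$. Hence, when $|A|\le2\eta|\La|$,
\[
\frac1{R+1}\sum_rJ(A_r,\La_r)\le\sum_{y\in A}\sum_xJ_{xy}\min\Big\{1,\frac{|x-y|}R\Big\}\le C_2\eta S_R .
\]
It follows that
\begin{equation}\label{step2}
P(Y_t\one_{G_{8R}})\le\sum_{r=4R}^{5R}P\big(Y_t\one\{J(A_r,\La_r)\le C_2\eta S_R\}\big)+e^{-c'R^d}.
\end{equation}

Fix $r$ and condition on $A_r$. The pairs joining $A_r\cup\{\mathfrak g\}$ to $\La\setminus(A_r\cup\La_r)$ are closed. The pairs inside $\La\setminus A_r$, and those joining $A_r$ to $\La_r$, are unconstrained. Moreover $g$ vanishes on $\La_r$. Summing \eqref{es} over the unconstrained pairs shows that the spins in $\La\setminus A_r$ have law $P_{\La\setminus A_r,f-g'}$, where $g'_x=J(A_r,\{x\})\one\{x\in\La_r\}$.

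Now $\|g'\|_1=J(A_r,\La_r)$, the measure $P_{\La\setminus A_r,f}$ belongs to $\mathcal P_R$, and $Y_t$ depends only on the spins in $\La_{4R}$. By \eqref{dens}, each term of the sum in \eqref{step2} is at most $e^{2\beta C_2\eta S_R}\sup_{P'\in\mathcal P_R}P'(Y_t)$. Since $R+1\le e^{\eta S_R}$ for large $R$, the result follows from \eqref{step1}.
\end{proof}

\begin{proposition}\label{lower}
If $\beta>\beta_c$, then $h_c(\beta)>0$. If moreover $s<1$, then $h_c(\beta)\ge J\Ha m_*$.
\end{proposition}

\begin{proof}
Let $C_*$ be given by Proposition \ref{cut}, with $T=1$ if $s\ge1$ and $T=1+t_\Ha$ if $s<1$. We claim that the field $-tw$, $t\le T$, has a phase transition provided that, for some $\eta\in(0,m_*/2)$,
\begin{equation}\label{goal}
\sup_{P\in\mathcal P_R}P(Y_t)\le e^{-(C_*+1)\eta S_R}\qquad\text{for all large }R.
\end{equation}

Let $\mu_n$ be the plus measure for the field $-tw\one_{\La_n}$. By Proposition \ref{cut} and \eqref{goal}, there is $R_0$, independent of $n$, such that $\mu_n(G_{8R}\setminus G_R)\le2e^{-\eta S_R}$ for $R\ge R_0$. The measure $\mu_n$ has bounded density with respect to $\mu^+$. So $\mu_n(G_R)\to1$ as $R\to\infty$, by the ergodic theorem. Consequently
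\[
\mu_n(G_R^c)\le\sum_{j\ge0}\mu_n(G_{8^{j+1}R}\setminus G_{8^jR})\le2\sum_{j\ge0}e^{-\eta S_{8^jR}}\qquad(R\ge R_0).
\]
The right side does not depend on $n$ and tends to $0$ as $R\to\infty$. Any limit point $\mu$ of $(\mu_n)$ is therefore a Gibbs measure for $-tw$ with $\mu(m_{\La_R})>0$ for large $R$. By FKG, $\mu^-_{-tw}(m_{\La_R})\le-m_*$. The two measures differ, which proves the claim.

It remains to check \eqref{goal}.

\textbf{(i)} \emph{Any $s$, small $t$.} Apply Proposition \ref{super} with $K=C_*+2$ and fix a small $\eta$. Since $|X|\le CS_R$, we can choose $t\in(0,1]$ with $\beta t|X|\le\eta S_R$ for all $R$. Then \eqref{goal} holds.

\textbf{(ii)} \emph{$s<1$ and $t=\theta t_\Ha$ with $0<\theta<1$.} By H\"older's inequality and Propositions \ref{sharp} and \ref{super},
\[
P(Y_t)\le\exp\big((\theta C-(1-\theta)K)\eta S_R\big)
\]
for $\eta\le\eta_0(K)$ and large $R$. Taking $K$ large gives \eqref{goal}.
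\end{proof}

\section{Uniqueness}

In this section $\beta$ is any inverse temperature with $m_*(\beta)>0$. Let $k^{t,\eps}_x=\min\{tw_x,\eps\}$. This field differs from $tw$ at finitely many sites. By FKG the limit
\[
\nu_t=\lim_{\eps\downarrow0}\mu^-_{k^{t,\eps}}
\]
exists and is increasing in $t$. It is a zero-field Gibbs measure, and it records the influence of the distant part of the field on the minus state. We first prove a zero--one law for this influence.

\begin{proposition}\label{zeroone}
If $0<t<h_c(\beta)$, then $\nu_t=\mu^-$.
\end{proposition}

\begin{proof}
Choose $t<t_0<t_1$ such that the field $t_1w$ has a phase transition, and let $\nu=\lim_{a\uparrow t_0}\nu_a$. Since $\mu^-\le\nu_t\le\nu$, it suffices to prove that $\nu=\mu^-$.

Fix $z\in\Z^d$ and $0<a<a'<t_0$. As $w_{x+z}/w_x\to1$ when $|x|\to\infty$, we have $k^{a,\eps}_{x+z}\le k^{a',\eps}_x$ for all $x$ once $\eps$ is small. So every translate of $\nu_a$ is dominated by $\nu_{a'}$, and every translate of $\nu$ is dominated by $\nu$. Using both $z$ and $-z$, we see that $\nu$ is translation invariant. By Theorem \ref{raoufi}, $\nu=p\mu^++(1-p)\mu^-$ for some $p\in[0,1]$.

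Fix $T>0$ and let $g=T|\La_R|^{-1}\one_{\La_R}$. Since $S_R\to\infty$, we have $g\le(t_1-t_0)w$ for large $R$. Then $0\le k^{a,\eps}+g\le t_1w$ for $a<t_0$. By Lemma \ref{mono} and FKG,
\[
D_x(t_1w)\le D_x(k^{a,\eps}+g)\le\bar m\Big(\eps+\frac T{|\La_R|}\Big)-\frac{\mu^-_{k^{a,\eps}}(\sigma_xe^{\beta Tm_{\La_R}})}{\mu^-_{k^{a,\eps}}(e^{\beta Tm_{\La_R}})} .
\]
Let $\eps\downarrow0$, then $a\uparrow t_0$, and then $R\to\infty$. The ergodic theorem for $\mu^\pm$ gives
\[
D_x(t_1w)\le m_*-m_*\,\frac{pe^{\beta Tm_*}-(1-p)e^{-\beta Tm_*}}{pe^{\beta Tm_*}+(1-p)e^{-\beta Tm_*}} .
\]
If $p>0$, letting $T\to\infty$ gives $D_x(t_1w)=0$ for all $x$. This contradicts the choice of $t_1$, so $p=0$.
\end{proof}

\begin{proposition}\label{upperhc}
If $m_*(\beta)>0$, then $h_c(\beta)<\infty$. If moreover $s<1$, then $h_c(\beta)\le J\Ha m_*$.
\end{proposition}

\begin{proof}
Let $0<t<h_c(\beta)$ and $0<\eta<m_*/2$. By Proposition \ref{zeroone} there is $\eps>0$ such that $k=k^{t,\eps}$ and $\mu=\mu_k^-$ satisfy $\mu(\sigma_0)\le-m_*+\eta$. By Lemma \ref{mms}, the same bound holds at every site. In a monotone coupling of $\mu^-$ and $\mu$, the two spins at any given site thus differ with probability at most $\eta/2$. Therefore, for all $x,y$,
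\begin{equation}\label{close}
\mu(\sigma_x)\le-m_*+\eta,\qquad\mu(\sigma_x\sigma_y)\le\mu^-(\sigma_x\sigma_y)+2\eta .
\end{equation}

Flipping the spins in a finite set $A$ changes the energy by
\[
\Delta_AH=2\sum_{x\in A}k_x\sigma_x+2\sum_{x\in A,\,y\notin A}J_{xy}\sigma_x\sigma_y .
\]
Since $\mu$ is a Gibbs measure, $\mu(e^{-\beta\Delta_AH})=1$. By Jensen's inequality, $\mu(\Delta_AH)\ge0$. Let $\varphi\ge0$ be Lipschitz with compact support. Apply this to $A=\{x:\varphi(x/R)>a\}$, integrate over $a>0$, and use \eqref{close}. We get
\begin{equation}\label{test}
(m_*-\eta)\sum_xk_x\varphi(x/R)\le\sum_{\{x,y\}}J_{xy}\,|\varphi(x/R)-\varphi(y/R)|\,\big(\mu^-(\sigma_x\sigma_y)+2\eta\big).
\end{equation}

Recall that $k=tw$ outside a finite set. For $\varphi(x)=\max\{1-|x|,0\}$ and large $R$, the left side of \eqref{test} is at least $ctm_*S_R$. By \eqref{sums}, the right side is at most $CS_R$. Thus $t\le C/(cm_*)$, and $h_c$ is finite.

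Now let $s<1$ and let $\varphi$ be arbitrary. Pairs at bounded distance contribute $O(R^{d-1})=o(S_R)$ to the right side of \eqref{test}, and $\mu^-(\sigma_x\sigma_y)\to m_*^2$ as $|x-y|\to\infty$. Dividing by $S_R=R^{d-s}$ and letting $R\to\infty$ gives
\[
(m_*-\eta)\,t\int\varphi(x)|x|^{-s}dx\le J(m_*^2+2\eta)[\varphi].
\]
Let $\eta\downarrow0$ and optimize over $\varphi$. This gives $t\le J\Ha m_*$.
\end{proof}

Propositions \ref{lower} and \ref{upperhc} complete the proof of Theorem \ref{main}.

\section{Concluding Remarks}

We have shown that the region of exponents found in \cite{ABEH} is sharp, and that in its interior the field does not move the critical temperature. At $\alpha=d+1$ the critical field is of order $|x|^{-1}\log|x|$, which explains why the amplitude plays no role at the corner of the diagram.

Two boundary cases are not decided by Theorem \ref{main}. The first is $h^*=h_c(\beta)$ on the critical line, where the leading terms of the droplet free energy cancel and lower-order corrections should matter. The second is the existence of a phase transition exactly at $\beta_c$, a question that arises only if $m_*(\beta_c)>0$.

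For $\alpha\ge d+1$ we have proved that $h_c(\beta)$ is positive and finite, but we have not computed it. For $\alpha>d+1$ we expect a variational formula of the same kind, with the surface tension functional in place of the first term of \eqref{heur}. Proving it seems to require a Wulff construction for the long-range model.

\end{document}
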